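\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oplam}{\mbox{\Large $\curlywedge$}}
\newcommand{\dens}{\mathrm{dens}(\mathcal L)}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title[The pattern entropy bound by averaging]{The pattern entropy bound for weak model sets by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huck and Richard proved Moody's conjecture that the pattern entropy of a weak model set is at most $\log 2$ times the normalised measure of the boundary of its window. We deduce their theorem from a finite covering and an average over a fundamental domain. The density formula for model sets, on which their proof rests, is not used. The groups involved need not be abelian.
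\end{abstract}

\maketitle

\section{Introduction}

The visible lattice points and the squarefree numbers are cut-and-project sets whose windows have boundaries of positive measure \cite{bmp00}. The number of their patterns in a large region grows exponentially with its volume \cite{ph13}, whereas a window boundary of measure zero forces subexponential growth \cite{blr07}. Moody conjectured that the boundary always controls the growth rate. Huck and Richard \cite[Thm.~4.5]{hr15} confirmed this. For a weak model set $\oplam(W)$ with lattice $\mathcal L\subset G\times H$ and window $W\subset H$, they bounded the pattern entropy by
\begin{equation}\label{eq:moody}
h^*(\oplam(W))\le\dens\,\theta_H(\partial W)\log 2 .
\end{equation}

Their proof has two parts. In the first, patterns are lifted to $G\times H$ and aligned by means of a fundamental domain in a thin strip. This bounds the entropy in terms of the density of the points that come from a thickened boundary of $W$. In the second part, that density is estimated. Following a suggestion of Pleasants, they approximate by windows with boundary of measure zero and apply the density formula for regular model sets \cite{sch98,m02}, in the version which Moody obtained from unique ergodicity.

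Later, Pogorzelski, Richard and Strungaru \cite[Sec.~7]{prs22} derived density estimates for weak model sets geometrically, again from fundamental domains in thin strips. This offers a way around ergodic theory in the second part. In another direction, Keller and Richard \cite{kr18} remark that the corresponding bound on topological entropy can be proved by relative entropy theory, which Hauser \cite{h21} has developed for the groups in question.

We show that \eqref{eq:moody} requires neither a density estimate nor a special fundamental domain. The point is that we may count the boundary points at a position of the window \emph{of our own choice}, and may choose anew for each region. A covering argument gives
\begin{displaymath}
\#\{\text{centred $A$-patterns of }\oplam(W)\}\le |E|\cdot 2^{|\curlywedge(h\partial^UW)\cap EA|}
\end{displaymath}
for all $h$ in any prescribed compact set. Here $\partial^UW$ is the thickened boundary, and the finite set $E$ depends neither on $h$ nor on $A$. Now, on average over all its shifts, the lattice has $\dens$ points per unit volume in any set. We choose a shift at which the count is at most the average, and \eqref{eq:moody} follows. The theorem of Huck and Richard also contains a bound for coloured patterns and two inequalities for point frequencies. These come out of the same two steps.

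Several ingredients are borrowed. That a small shift of the window affects only points from the thickened boundary, each contributing a factor $2$, is the central idea of \cite{hr15}. Parametrising patterns by internal space is standard, see \cite{j10,kw21}. Our covering is a variant of the compactness argument behind the thin strips of \cite[Lem.~2.3]{hr15}, which goes back to Meyer \cite{me72}. The averaging is Blichfeldt's principle \cite{b14}. To our knowledge, what is new is the use of the free window position to replace the density formula by this principle.

Section~\ref{sec:wms} fixes the setting, and Section~\ref{sec:av} contains the averaging step. The covering step and the proof of the theorem are in Section~\ref{sec:ent}. Section~\ref{sec:sl} illustrates the argument with the $k$-free lattice points. We assume only textbook facts on Haar measure.

\section{Weak model sets}\label{sec:wms}

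Groups are written multiplicatively, with unit $e$, and $|\cdot|$ denotes cardinality.

\begin{definition}[Cut-and-project scheme]\label{def:cps}
Let $G$ and $H$ be $\sigma$-compact locally compact Hausdorff groups, and let $\mathcal L\subset G\times H$ be a discrete cocompact subgroup. We call $(G,H,\mathcal L)$ a \emph{cut-and-project scheme} if $\mathcal L$ projects injectively to $G$ and densely to $H$.
\end{definition}

The group $\mathcal L$ is countable and meets every compact set in finitely many points. Fix Haar measures $\theta_G$ and $\theta_H$, and let $\theta$ be the product Haar measure. All three are invariant on both sides. This is trivial for abelian groups. In general it holds because a locally compact group with a discrete cocompact subgroup is unimodular \cite[Prop.~9.1.5, Thm.~9.1.6]{de09}.

We also fix any relatively compact Borel \emph{fundamental domain} $\mathcal F$, so that the sets $\mathcal F\lambda$ with $\lambda\in\mathcal L$ partition $G\times H$. The density of $\mathcal L$ is $\dens=1/\theta(\mathcal F)$.

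\begin{remark}
For completeness we recall the usual construction. As $\mathcal L$ is discrete and cocompact, there are relatively compact open sets $O_1,\ldots,O_r$ which together meet every coset $\eta\mathcal L$, while each of them meets a coset at most once. One may take $\mathcal F=\bigcup_i(O_i\setminus\bigcup_{j<i}O_j\mathcal L)$. Any other Borel fundamental domain $B$ has the same measure, by \eqref{eq:mean} below.
\end{remark}

Let $L$ be the image of $\mathcal L$ in $G$. Then $\mathcal L=\{(\ell,\ell^\star)\,|\,\ell\in L\}$ for a homomorphism $\star:L\to H$ with dense image. For $W\subset H$ put $\oplam(W)=\{\ell\in L\,|\,\ell^\star\in W\}$, so that
\begin{equation}\label{eq:shift}
\ell\oplam(W)=\oplam(\ell^\star W)\qquad(\ell\in L).
\end{equation}

\begin{definition}[Weak model set]
If $W\subset H$ is relatively compact, then $\oplam(W)$ is the \emph{weak model set} with \emph{window} $W$. It is \emph{regular} if $\theta_H(\partial W)=0$.
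\end{definition}

The window need not be measurable. Translates $t\oplam(W)$ need no separate treatment, since left translation does not change the pattern counts below.

\section{A substitute for the density formula}\label{sec:av}

For subsets $Q,B$ of $G$, or of $H$, with $Q$ compact, the \emph{van Hove boundary} is
\begin{displaymath}
\partial^QB=Q\,\cl(B)\cap Q\,\cl(B^c).
\end{displaymath}
The product of a compact and a closed set is closed, so $\partial^QB$ is compact if $B$ is relatively compact. Compact sets $A_n\subset G$ of positive measure form a \emph{van Hove sequence} if $\theta_G(\partial^QA_n)=o(\theta_G(A_n))$ for every compact $Q\subset G$. Directly from the definition, for compact $P,Q$ with $e\in Q$,
\begin{equation}\label{eq:incl}
QB\subset B\cup\partial^QB,\qquad P\,\partial^QB\subset\partial^{PQ}B .
\end{equation}

\begin{remark}
This form of the boundary is taken from \cite{h21}. In \cite{hr15} the boundary is $(Q\cl(B)\cap\cl(B^c))\cup(Q\cl(B^c)\cap\cl(B))$. That is the same set when $e\in Q$, because $\cl(B)$ and $\cl(B^c)$ cover the group. Both expressions increase with $Q$, so they also define the same van Hove sequences.
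\end{remark}

We record the routine facts needed for passing to limits.

\begin{lemma}\label{lem:lim}
Let $(A_n)_{n\in\mathbb N}$ be a van Hove sequence in $G$.
\begin{itemize}
\item[(a)] For compact $Q\subset G$ we have $\theta_G(QA_n)\le(1+o(1))\,\theta_G(A_n)$. If $G$ is not compact, then $\theta_G(A_n)\to\infty$.
\item[(b)] Let $K\subset H$ be compact and $W\subset H$ relatively compact. With $U$ ranging over the compact unit neighbourhoods of $H$, we have
\begin{displaymath}
\inf_U\theta_H(UK)=\theta_H(K),\qquad \inf_U\theta_H(\partial^UW)=\theta_H(\partial W).
\end{displaymath}
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first claim follows from \eqref{eq:incl} for $Q\cup\{e\}$. Since $\theta_G(Q)\le\theta_G(QA_n)$, it gives $\liminf_n\theta_G(A_n)\ge\theta_G(Q)$. In a non-compact group $\theta_G(Q)$ is unbounded.

(b) Every closed set $Z$ satisfies $\bigcap_UUZ=Z$. So the downward directed families of compact sets $UK$ and $\partial^UW$ have intersections $K$ and $\partial W$, respectively. Any open set containing the intersection therefore contains a member of the family, and outer regularity applies.
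\end{proof}

The next lemma is the averaging step. It concerns a single region $A$, and it asks only for one good position of the window.

\begin{lemma}[Averaging]\label{lem:av}
Let $F\subset G$ and $C\subset H$ be compact sets with $\mathcal F\subset F\times C^{-1}$. For all compact $A\subset G$ and $K\subset H$ there is $h\in C$ such that
\begin{displaymath}
|\oplam(hK)\cap A|\le\dens\,\theta_G(FA)\,\theta_H(K).
\end{displaymath}
\end{lemma}

\begin{proof}
For every Borel set $B\subset G\times H$ we have
\begin{equation}\label{eq:mean}
\int_{\mathcal F}|\eta\mathcal L\cap B|\,\mathrm d\theta(\eta)=\sum_{\lambda\in\mathcal L}\theta(\mathcal F\lambda\cap B)=\theta(B).
\end{equation}
Take $B=FA\times K$. At some $\eta=(t,h^{-1})\in\mathcal F$ the integrand is at most its mean $\dens\,\theta(B)$. Here $t\in F$ and $h\in C$, and $\ell\mapsto(t\ell,h^{-1}\ell^\star)$ maps $\oplam(hK)\cap A$ injectively into $\eta\mathcal L\cap B$.
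\end{proof}

\section{Pattern entropy of weak model sets}\label{sec:ent}

\subsection{Counting patterns}

Let $D\subset D_0$ be weak model sets and let $A\subset G$ be compact. As in \cite{lp03,hr15}, the numbers of \emph{centred $A$-patterns} of $D$, and of $D_0$ coloured by membership in $D$, are
\begin{align*}
N_A^*(D)&=|\{x^{-1}D\cap A\,|\,x\in D\}|,\\
N_A^*(D,D_0)&=|\{(x^{-1}D\cap A,\ x^{-1}D_0\cap A)\,|\,x\in D_0\}|.
\end{align*}
In the second line, a $01$-colouring is recorded by its support and its domain.

\begin{definition}[Pattern entropy]
For a van Hove sequence $\mathcal A=(A_n)_{n\in\mathbb N}$ put
\begin{displaymath}
h^*_{\mathcal A}(D)=\limsup_{n\to\infty}\frac{\log N^*_{A_n}(D)}{\theta_G(A_n)},\qquad
h^*_{\mathcal A}(D,D_0)=\limsup_{n\to\infty}\frac{\log N^*_{A_n}(D,D_0)}{\theta_G(A_n)},
\end{displaymath}
where $\log0$ is read as $0$.
\end{definition}

By \eqref{eq:shift}, the pattern of $\oplam(W)$ at $x\in L$ is $\oplam(cW)\cap A$ with $c=(x^\star)^{-1}$. Given a compact set $C\subset H$, we therefore consider
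\begin{displaymath}
M_A(W)=|\{\oplam(cW)\cap A\,|\,c\in C\}|.
\end{displaymath}
If $W\subset C^{-1}$, respectively $W\subset W_0\subset C^{-1}$, then
\begin{equation}\label{eq:NM}
N^*_A(\oplam(W))\le M_A(W),\qquad N^*_A(\oplam(W),\oplam(W_0))\le M_A(W)\,M_A(W_0).
\end{equation}

\subsection{The entropy bound}

The covering step compares all window positions $c\in C$ with an arbitrary single one.

\begin{lemma}[Covering]\label{lem:cov}
Let $C\subset H$ be compact and let $U\subset H$ be a compact unit neighbourhood. There is a finite set $E\subset L$ such that, for all $c,h\in C$, all compact $A\subset G$ and all relatively compact $W\subset H$,
\begin{align}
M_A(W)&\le|E|\cdot2^{|\curlywedge(h\partial^UW)\cap EA|},\label{eq:patterns}\\
|\oplam(cW)\cap A|&\le|\oplam(hUW)\cap EA|.\label{eq:points}
\end{align}
\end{lemma}

\begin{proof}
As $L^\star$ is dense, the open sets $\{(c,h)\,|\,h^{-1}\ell^\star c\in\mathrm{int}(U)\}$ with $\ell\in L$ cover $C\times C$. Let $E$ index a finite subcover. For $c,h\in C$ we then find $\ell\in E$ and $u\in U$ with $\ell^\star c=hu$, and \eqref{eq:shift} gives
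\begin{equation}\label{eq:exchange}
\ell\,(\oplam(cW)\cap A)=\oplam(huW)\cap\ell A .
\end{equation}
This implies \eqref{eq:points}. Now keep $h$ fixed. Since $e,u\in U$, we have
\begin{displaymath}
uW\,\triangle\,W=(uW\cap W^c)\cup(W\cap uW^c)\subset\partial^UW .
\end{displaymath}
So the symmetric difference of the set \eqref{eq:exchange} and $\oplam(hW)\cap\ell A$ is a subset of $\oplam(h\partial^UW)\cap EA$. This subset and $\ell$ determine $\oplam(cW)\cap A$, which proves \eqref{eq:patterns}.
\end{proof}

For $K\subset H$ and $\xi=(t,h)\in G\times H$, denote the point frequencies along a van Hove sequence by $f_n(K,\xi)=|t\oplam(hK)\cap A_n|/\theta_G(A_n)$.

\begin{theorem}[{Huck and Richard \cite[Thm.~4.5]{hr15}}]\label{thm:main}
Let $(G,H,\mathcal L)$ be a cut-and-project scheme in which $G$ is not compact. Let $W\subset H$ be relatively compact, and let $\mathcal A=(A_n)_{n\in\mathbb N}$ be a van Hove sequence in $G$.
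\begin{itemize}
\item[(i)] If $\xi\in G\times H$ and $U\subset H$ is a compact unit neighbourhood, then
\begin{displaymath}
h^*_{\mathcal A}(\oplam(W))\le\limsup_{n\to\infty}f_n(\partial^UW,\xi)\log2\le\dens\,\theta_H(\partial^UW)\log2 .
\end{displaymath}
\item[(ii)] The pattern entropy satisfies
\begin{displaymath}
h^*_{\mathcal A}(\oplam(W))\le\dens\,\theta_H(\partial W)\log2 .
\end{displaymath}
\item[(iii)] If $W_0\supset W$ is relatively compact and $\theta_H(\partial W_0)=0$, then
\begin{displaymath}
h^*_{\mathcal A}(\oplam(W),\oplam(W_0))\le\dens\,\theta_H(\partial W)\log2 .
\end{displaymath}
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{hr15} the theorem is stated for abelian groups. It is extended in \cite[Rem.~4.6]{hr15} to second countable groups, provided that $\mathcal L$ is normal. Definition~\ref{def:cps} includes both cases. It also admits non-abelian $H$, which normality excludes: if $\mathcal L$ is normal, then conjugating $(\ell,\ell^\star)$ by $(e,h)$ shows that the dense subgroup $L^\star$ is central in $H$.
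\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose compact sets $F\subset G$ and $C\subset H$ with $\mathcal F\subset F\times C^{-1}$ and $W\subset C^{-1}$. For (iii) we also require $W_0\subset C^{-1}$, and for (i) we require $\xi\in G\times C$. Given a compact unit neighbourhood $U$, take $E$ from Lemma~\ref{lem:cov}. In \eqref{eq:patterns}, use the position $h$ which Lemma~\ref{lem:av} provides for the compact sets $EA$ and $\partial^UW$. This gives
\begin{equation}\label{eq:main}
\log M_A(W)\le\log|E|+\dens\,\theta_G(FEA)\,\theta_H(\partial^UW)\log2
\end{equation}
for every compact $A\subset G$. Put $A=A_n$, divide by $\theta_G(A_n)$, let $n\to\infty$, and then take the infimum over $U$. By Lemma~\ref{lem:lim},
\begin{displaymath}
\limsup_{n\to\infty}\frac{\log M_{A_n}(W)}{\theta_G(A_n)}\le\dens\,\theta_H(\partial W)\log2 .
\end{displaymath}
The same estimate applies to $W_0$, with right hand side zero. By \eqref{eq:NM}, this proves (ii) and (iii).

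For (i), write $\xi=(t,h)$, $K=\partial^UW$ and $D=t\oplam(hK)$. Let $V\subset H$ be any compact unit neighbourhood, and let $E'$ be the finite set of Lemma~\ref{lem:cov} for $C$ and $V$. Put $P=FE't^{-1}$. Applying \eqref{eq:points} and then Lemma~\ref{lem:av}, we get for every compact $A\subset G$
\begin{equation}\label{eq:dens}
\begin{split}
|D\cap A|=|\oplam(hK)\cap t^{-1}A|&\le\min_{h'\in C}|\oplam(h'VK)\cap E't^{-1}A|\\
&\le\dens\,\theta_G(PA)\,\theta_H(VK).
\end{split}
\end{equation}
Taking $A=A_n$ and passing to the limit in $n$ and then in $V$, as before, gives the second inequality of (i).

For the first inequality, put $Q=tE\cup\{e\}$. By \eqref{eq:incl}, the exponent in \eqref{eq:patterns} at the given position $h$ satisfies
\begin{displaymath}
|\oplam(hK)\cap EA_n|=|D\cap tEA_n|\le|D\cap A_n|+|D\cap\partial^QA_n| .
\end{displaymath}
By \eqref{eq:dens} for one fixed $V$ and by \eqref{eq:incl}, the last term is at most a constant times $\theta_G(\partial^{PQ}A_n)$, which is $o(\theta_G(A_n))$. Also $\log|E|=o(\theta_G(A_n))$. Hence
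\begin{displaymath}
\frac{\log M_{A_n}(W)}{\theta_G(A_n)}\le f_n(K,\xi)\log2+o(1),
\end{displaymath}
and \eqref{eq:NM} completes the proof.
\end{proof}

\section{The \texorpdfstring{$k$}{k}-free lattice points}\label{sec:sl}

Inequality \eqref{eq:main} involves no limit, and in examples its constants are explicit. We use additive notation and the scheme of \cite[Sec.~5]{hr15}. Let $d,k\in\mathbb N$ with $dk>1$. Take $G=\mathbb Z^d$ with counting measure and $H=\prod_p\mathbb Z^d/p^k\mathbb Z^d$ with total mass one, where $p$ runs through the primes. Let $\mathcal L$ be the graph of the diagonal map $G\to H$. The $k$-free lattice points have the compact window $W$ of all elements without a zero coordinate.

Here $\mathcal F=\{0\}\times H$ is a fundamental domain, so $\dens=1$, and we take $F=\{0\}$ and $C=H$. Let $U$ be the open subgroup of elements whose coordinates vanish at all $p\le q$, and put $m=\prod_{p\le q}p^k$. For $E=\{1,\ldots,m\}^d$, the set $E^\star$ meets every coset of $U$ by the Chinese remainder theorem. So $E$ serves in Lemma~\ref{lem:cov}. Since $\partial^UW\subset U+W$ and $M_A(H)=1$, we obtain from \eqref{eq:NM} and \eqref{eq:main}, for every translate $A$ of $\{1,\ldots,r\}^d$,
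\begin{displaymath}
\log N^*_A(\oplam(W),\mathbb Z^d)\le d\log m+(r+m)^d\prod_{p\le q}\left(1-p^{-dk}\right)\log2 .
\end{displaymath}
Dividing by $r^d$ and letting first $r$ and then $q$ tend to infinity gives the entropy bound $\log2/\zeta(dk)$. This is the exact value, see \cite{ph13} and \cite[Sec.~5.2]{hr15}.

\begin{thebibliography}{99}

\bibitem{blr07}
M.~Baake, D.~Lenz and C.~Richard, Pure point diffraction implies zero entropy for Delone sets with uniform cluster frequencies, \textit{Lett. Math. Phys.} \textbf{82} (2007), 61--77.

\bibitem{bmp00}
M.~Baake, R.~V.~Moody and P.~A.~B.~Pleasants, Diffraction from visible lattice points and $k$th power free integers, \textit{Discrete Math.} \textbf{221} (2000), 3--42.

\bibitem{b14}
H.~F.~Blichfeldt, A new principle in the geometry of numbers, with some applications, \textit{Trans. Amer. Math. Soc.} \textbf{15} (1914), 227--235.

\bibitem{de09}
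A.~Deitmar and S.~Echterhoff, \textit{Principles of Harmonic Analysis}, Springer, New York, 2009.

\bibitem{h21}
T.~Hauser, Relative topological entropy for actions of non-discrete groups on compact spaces in the context of cut and project schemes, \textit{J. Dynam. Differential Equations} \textbf{33} (2021); arXiv:1901.08985.

\bibitem{hr15}
C.~Huck and C.~Richard, On pattern entropy of weak model sets, \textit{Discrete Comput. Geom.} \textbf{54} (2015), 741--757; arXiv:1412.6307.

\bibitem{j10}
A.~Julien, Complexity and cohomology for cut-and-projection tilings, \textit{Ergodic Theory Dynam. Systems} \textbf{30} (2010), 489--523.

\bibitem{kr18}
G.~Keller and C.~Richard, Dynamics on the graph of the torus parametrisation, \textit{Ergodic Theory Dynam. Systems} \textbf{38} (2018); arXiv:1511.06137.

\bibitem{kw21}
H.~Koivusalo and J.~J.~Walton, Cut and project sets with polytopal window I: complexity, \textit{Ergodic Theory Dynam. Systems} \textbf{41} (2021); arXiv:1907.13382.

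\bibitem{lp03}
J.~C.~Lagarias and P.~A.~B.~Pleasants, Repetitive Delone sets and quasicrystals, \textit{Ergodic Theory Dynam. Systems} \textbf{23} (2003), 831--867.

\bibitem{me72}
Y.~Meyer, \textit{Algebraic Numbers and Harmonic Analysis}, North-Holland, Amsterdam, 1972.

\bibitem{m02}
R.~V.~Moody, Uniform distribution in model sets, \textit{Canad. Math. Bull.} \textbf{45} (2002), 123--130.

\bibitem{prs22}
F.~Pogorzelski, C.~Richard and N.~Strungaru, Leptin densities in amenable groups, \textit{J. Fourier Anal. Appl.} \textbf{28} (2022); arXiv:2107.04760.

\bibitem{ph13}
P.~A.~B.~Pleasants and C.~Huck, Entropy and diffraction of the $k$-free points in $n$-dimensional lattices, \textit{Discrete Comput. Geom.} \textbf{50} (2013), 39--68.

\bibitem{sch98}
M.~Schlottmann, Cut-and-project sets in locally compact Abelian groups, in: \textit{Quasicrystals and Discrete Geometry} (J.~Patera, ed.), Fields Inst. Monogr. 10, Amer. Math. Soc., Providence, RI, 1998, pp.~247--264.

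\end{thebibliography}

\end{document}
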